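\documentclass[aps,prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Exact constraints on the masses and shapes of quarkonia in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Properties of heavy quarkonia in a uniform magnetic field, so far computed for particular potentials, are derived analytically for a class of potentials containing the Cornell model.
At every field strength the mass shift of the transverse vector ground state is at most $\sqrt{\Delta^2+\omega^2}-\Delta$, where $\omega=|q|B/m$ and $\Delta$ is the vacuum $1P$--$1S$ splitting.
The bound is optimal, and a refinement in terms of the vacuum radius fixes the $J/\psi$ shift within $4\%$ for $eB\le0.3\,\mathrm{GeV}^2$.
The ground states are shown to be prolate in all even multipoles.
With lattice-based parameters, the $\eta_c$ and $\eta_b$ masses fall monotonically at all fields.
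The strong-field plateau of the excited levels is shown to be a logarithmic drift toward the vacuum $S$-wave spectrum, and its coefficient is obtained exactly.
\end{abstract}
\maketitle

\section{Introduction}
The diamagnetic shift of an atom or an exciton is quadratic in a weak field and linear in a strong one, and the region in between is normally left to numerical work.
Heavy quarkonia pose the same problem with two new ingredients: confinement, and a hyperfine splitting comparable to the Zeeman energy.
The problem is of practical interest because fields near $eB=0.3\,\mathrm{GeV}^2$ are expected in heavy-ion collisions \cite{Skokov}, and lattice studies of the quark potential have reached $9\,\mathrm{GeV}^2$ \cite{DElia}.

The lowest quarkonia in a field were computed in Refs.~\cite{Alford,Bonati}.
Suzuki and Yoshida \cite{SY,YS} added the excited states.
They found cigar-shaped ground states, a rising transverse $J/\psi$, a falling $\eta_c$, and avoided crossings followed by nearly flat levels (see Ref.~\cite{Review} for a review).
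Recent work treats light-front structure \cite{Wen,AS25} and anisotropic confinement \cite{AS26}.
All of these results are numerical and refer to a chosen potential.
Closed formulas are available for an oscillator potential, with the short-range forces as perturbations \cite{Kojo}.

Our aim is to replace the main findings of Ref.~\cite{SY} by theorems that hold for a whole class of potentials.
We obtain (i) an optimal bound on the transverse mass shift at all fields, (ii) a proof of the cigar shape, (iii) a bound on the slope of the pseudoscalar mass, and (iv) the exact strong-field law for every excited level.

Rigorous results of this kind exist mainly for hydrogen.
Avron, Herbst and Simon proved that its binding energy grows with the field and found its strong-field asymptotics \cite{AHS}.
Starace and Webster gave adiabatic bounds, to be evaluated numerically at each field \cite{Starace}.
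The approach of its even levels to the Balmer series is also known \cite{Loudon,Hasegawa,Khriplovich}, and (iv) extends it to confining potentials with spin mixing.
To our knowledge, (i)--(iii) are new even without spin mixing.

We use properties of the wave function that are preserved in imaginary time.
This strategy goes back to Brascamp and Lieb \cite{BL}, and convexity was used to obtain moment inequalities for central potentials at zero field in Refs.~\cite{CMS,GM}.
Here it has three advantages: it needs no spherical symmetry, it survives the coupling of spin channels, and it requires no small parameter.

\section{The model}
Consider a quark and an antiquark of mass $m$, charges $\pm q$ and $g=2$, at zero pseudomomentum.
With $\bm B$ along $z$, the relative motion contains \cite{Alford,SY}
\begin{equation}
h=-\frac{\nabla^2}{2\mu}+\frac{\mu\omega^2}{2}\rho^2,\qquad \mu=\frac m2,\quad \omega=\frac{|q|B}{m},
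\end{equation}
where $\rho^2=r^2-z^2$.
Let $V_0(r)$ and $V_1(r)$ be the singlet and triplet potentials, including the rest masses.
The transverse ($S_z=\pm1$) and longitudinal ($S_z=0$) Hamiltonians are
\begin{equation}
H_T=h+V_1,\qquad H_L=h+\begin{pmatrix}V_0&0\\0&V_1\end{pmatrix}-\omega\tau_x .
\end{equation}
The Pauli matrices $\tau_i$ act on the singlet and triplet components $(\psi_0,\psi_1)$.
We keep states with $L_z=0$ that are even in $z$, and call their levels $M_n^T$ and $M_n^L$, $n=1,2,\dots$.

We always assume (A) below, and we assume (B) and (C) where stated.
\begin{itemize}
\item[(A)] $V_S=-A/r+U_S(r)$ with $A\ge0$. The $U_S$ are continuously differentiable, tend to $+\infty$, and obey $|U_S'|\le C(1+r)$. The difference $W=V_1-V_0$ is bounded.
\item[(B)] $V_0$ and $V_1$ are concave functions of $r^2$.
\item[(C)] $W$ is nonnegative and nonincreasing.
\end{itemize}
Throughout, $C$ denotes constants independent of $B$.
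Condition (B) is natural, since the static potential of a gauge theory is increasing and concave in $r$ \cite{Bachas}, and hence concave in $r^2$.

The results involve a few vacuum quantities.
Let $\Delta$ be the $1P$--$1S$ splitting of $V_1$, and let $G=M_2^T-M_1^T$ at $B=0$.
We also define
\begin{equation}
\Omega=\frac{3}{2\mu\langle r^2\rangle},\qquad D(a)=\sqrt{a^2+\omega^2}-a ,
\end{equation}
where the average is in the vacuum triplet ground state.
The dipole sum rule $\sum_n(E_n-E_1)|z_{n1}|^2=1/2\mu$ gives the Bertlmann--Martin inequality $\Omega\ge\Delta$ \cite{BM}.
Therefore $D(\Omega)\le D(\Delta)$.

\section{Invariant-cone method}
It is convenient to separate the two effects of the field.
We replace $\omega^2$ in $h$ by $\lambda\ge0$, and $\omega$ in the mixing term by $\zeta>0$.
The lowest eigenvalue is called $E(\lambda,\zeta)$.
Everything in this section also applies to $H_T$, where $\zeta$ is absent.
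By standard theory \cite{RS}, the spectrum is discrete, and the ground state $\Psi$ is simple, has positive components, and decays faster than any power.

Let $\mathcal K$ be a closed convex cone in $L^2$ that contains a nonzero, nonnegative function $F$.
Suppose that $H$ is a sum of terms $X$, each satisfying $e^{-tX}\mathcal K\subset\mathcal K$ for $t>0$.
By the Trotter formula, $e^{-tH}$ preserves $\mathcal K$.
Since $e^{-t(H-E)}F\to\langle\Psi|F\rangle\Psi$, it follows that $\Psi\in\mathcal K$.

When $V_S$ is one of the terms, we first replace it by $V_S(\sqrt{r^2+\epsilon^2})$, which is bounded below and retains (B).
The change vanishes in $L^2+L^\infty$ as $\epsilon\to0$, so the semigroups converge and the conclusion holds at $\epsilon=0$.
The matrix $e^{t\zeta\tau_x}$ has positive entries.
It therefore preserves any cone defined by imposing the same condition on both components.

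Our main cone consists of log-convex functions.
The first lemma is classical in reliability theory \cite{BMP,EMP}, and we prove it for completeness.

\begin{lemma}
Let $g>0$ be log-convex on $(0,\infty)$, with finite moments $a_k=\int_0^\infty g(y)y^k\,dy/k!$.
Then $a_k^2\le a_{k-1}a_{k+1}$, and $P(y)=\sum_k a_ky^k/k!$ is log-convex wherever it converges for $y>0$.
\end{lemma}
\begin{proof}
Choose $g_0=ce^{-\beta y}$ with the same $a_{k-1}$ and $a_k$ as $g$.
The set where $g<g_0$ is an interval $(y_1,y_2)$.
If it is empty or unbounded, the two moment conditions force $g=g_0$.
Otherwise $(g-g_0)y^{k-1}(y-y_1)(y-y_2)$ is nonnegative, and its integral is $(k+1)!\,(a_{k+1}-a_k^2/a_{k-1})$.

For the second claim, put $d_j=a_ja_{n+2-j}$.
The coefficient of $y^n/n!$ in $PP''-P'^2$ is
\begin{equation*}
\sum_j\binom nj(d_{j+2}-d_{j+1})=\frac12\sum_j\binom nj(d_{j+2}-2d_{j+1}+d_j),
\end{equation*}
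where we used $d_j=d_{n+2-j}$.
This is nonnegative because $d_j$ is log-convex in $j$, and hence convex.
\end{proof}

\begin{lemma}
Under (B), each component of $\Psi$ is log-convex in $s=\rho^2$ at fixed $z$, and
\begin{equation}
\langle\rho^4\rangle\ge2\langle\rho^2\rangle^2. \label{mom}
\end{equation}
\end{lemma}
\begin{proof}
Sums, products and pointwise limits of log-convex functions are log-convex.
The nonnegative $F(s,z)$ that are log-convex in $s$ thus form a closed convex cone.
It is preserved by the factors $e^{-t\mu\lambda s/2}$ and $e^{-tV_S}$, and by diffusion along $z$.
For transverse diffusion, the series for the Bessel function $I_0$ gives
\begin{equation}
e^{t\nabla_\perp^2}F=e^{-y}\sum_k a_k\frac{y^k}{k!},\qquad y=\frac{s}{4t},
\end{equation}
where the $a_k$ are the moments of $g(y)=e^{-y}F(4ty,z)$.
This is log-convex by Lemma 1, so $\Psi$ lies in the cone.
The probability density of $s$, namely $\pi\int dz\,|\Psi|^2$, is then log-convex as well.
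Lemma 1 with $k=1$ gives Eq.~(\ref{mom}).
\end{proof}

\begin{lemma}
Assume (B), fix $\zeta$, and let $\chi(\lambda)=\mu\langle\rho^2\rangle$.
If $\chi(0)\le1/\Omega$, then for all $\lambda\ge0$
\begin{gather}
\chi(\lambda)\le(\Omega^2+\lambda)^{-1/2}, \label{chi}\\
E(\lambda,\zeta)-E(0,\zeta)\le\sqrt{\Omega^2+\lambda}-\Omega. \label{Ebound}
\end{gather}
\end{lemma}
\begin{proof}
Define $S_p=\sum_{n>1}(E_n-E_1)^p|\langle n|\rho^2|1\rangle|^2$.
For $\lambda>0$, first- and second-order perturbation theory give
\begin{equation}
\partial_\lambda E=\chi/2,\qquad \partial_\lambda\chi=-\mu^2S_{-1}. \label{pert}
\end{equation}
Only the kinetic term fails to commute with $\rho^2$, so
\begin{equation}
S_1=\frac{\langle|\nabla\rho^2|^2\rangle}{2\mu}=\frac{2\chi}{\mu^2}. \label{S1}
\end{equation}
By Eq.~(\ref{mom}), $S_0=\langle\rho^4\rangle-\langle\rho^2\rangle^2\ge\chi^2/\mu^2$.
The Schwarz inequality then gives $S_{-1}\ge S_0^2/S_1\ge\chi^3/2\mu^2$, that is,
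\begin{equation}
\partial_\lambda\,\chi^{-2}\ge1 .
\end{equation}
The variational principle gives $\chi(\lambda)\le\chi(0)$, as well as the convergence of $E$ and $\Psi$ when $\lambda\to0$.
Fatou's lemma then shows that $\chi$ is continuous at $0$.
Integrating once gives Eq.~(\ref{chi}), and integrating again gives Eq.~(\ref{Ebound}).
\end{proof}

We close this section by checking the hypotheses for the potential used in Refs.~\cite{SY,YS,AS25},
\begin{equation}
V=\sigma r-\frac Ar+\alpha\,\bm S_1\!\cdot\!\bm S_2\,e^{-\Lambda r^2}+\text{const}. \label{Cornell}
\end{equation}
Its charm parameters are $m=1.784$ GeV, $A=0.713$, $\sqrt\sigma=0.402$ GeV, $\alpha=0.4778$ GeV and $\Lambda=1.020\,\mathrm{GeV}^2$.
Conditions (A) and (C) are evident, and every term of $V_0$ is concave in $r^2$.
In $V_1$ the Coulomb term outweighs the convex Gaussian provided that
\begin{equation}
\left(\frac{5}{2e}\right)^{5/2}\frac{\alpha}{\sqrt\Lambda}\le3A,
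\end{equation}
where $e$ is Euler's number.
The two sides are $0.38$ and $2.14$, so (B) holds.
It also holds for the bottom parameters $m=4.808$ GeV, $A=0.531$ and $\alpha=0.1322$ GeV, with the same $\sigma$ and $\Lambda$.

\section{Results}
We begin with the transverse ground state, whose mass shift is $\delta=M_1^T(B)-M_1^T(0)$.

\begin{theorem}
Under (B), for every $B$,
\begin{equation}
\delta\le\sqrt{\Omega^2+\omega^2}-\Omega\le\sqrt{\Delta^2+\omega^2}-\Delta, \label{main}
\end{equation}
and $\mu\langle\rho^2\rangle\le(\Omega^2+\omega^2)^{-1/2}$.
If $\gamma\equiv G-D(\Omega)$ is positive, then also
\begin{equation}
\delta\ge\frac{\gamma^2}{4\Omega}\left(1-e^{-2\omega^2/\gamma^2}\right). \label{lower}
\end{equation}
\end{theorem}
\begin{proof}
Spherical symmetry gives $\chi(0)=1/\Omega$, so the upper bounds follow from Lemma 3.
For $0\le\lambda\le\omega^2$, the second level lies above its vacuum value, while the first has risen by at most $D(\Omega)$.
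The gap is therefore at least $\gamma$, and $S_{-1}\le S_1/\gamma^2$.
Equations (\ref{pert}) and (\ref{S1}) give $\partial_\lambda\chi\ge-2\chi/\gamma^2$.
Hence $\chi\ge e^{-2\lambda/\gamma^2}/\Omega$, and integration gives Eq.~(\ref{lower}).
\end{proof}

For an oscillator potential, Eq.~(\ref{main}) is an equality at every $B$.
It therefore cannot be improved in terms of $\Omega$ or $\Delta$ alone.
For any allowed potential, $\delta/D(\Omega)\to1$ both as $B\to0$ and as $B\to\infty$.
The first limit follows from Eq.~(\ref{lower}), and the second from $H_T\ge(1-\epsilon)\omega-C_\epsilon$ for any $\epsilon>0$.

The bound is strictly stronger than the first-order bound $\delta\le\omega^2/2\Omega$, and than the binding-energy inequality $\delta\le\omega$ \cite{AHS}.
At $\omega=2\Omega$ it lies $38\%$ below both.
Some condition like (B) is necessary.
In a spherical cavity of unit radius with $2\mu=1$, one has $\delta\ge\omega-3\pi^2/4$ and $\Delta\simeq10.3$, which violates Eq.~(\ref{main}) at large $\omega$.

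The measured charmonium splittings are $\Delta=428$ MeV, using the spin-averaged $\chi_c$, and $G=589$ MeV \cite{PDG}.
For any allowed potential that reproduces them with $m=1.784$ GeV, the shift is at most $14.4$ MeV at $eB=0.3\,\mathrm{GeV}^2$ and $140$ MeV at $1\,\mathrm{GeV}^2$.
For comparison, Ref.~\cite{SY} computed $12.4$ MeV at the first of these fields.
Moreover, for $eB\le0.3\,\mathrm{GeV}^2$ we have $2\omega^2/\gamma^2<0.077$, and so
\begin{equation}
0.96\,D(\Omega)\le\delta\le D(\Omega).
\end{equation}
In this range the vacuum radius fixes the shift within $4\%$, whatever the form of the potential.

We turn to the shape of the wave function, writing $x=\cos\theta=z/r$.
Neither (B) nor (C) is needed here.

\begin{theorem}
For $B>0$, each component of the ground state of $H_T$ or $H_L$ has the form
\begin{equation}
\psi(r,x)=\sum_{k\ge0}c_k(r)\,x^{2k},\qquad c_k(r)\ge0. \label{series}
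\end{equation}
All its even partial waves are strictly positive for $r>0$.
On every sphere, $|\Psi|^2$ increases strictly from the equator to the poles.
All even multipole moments $\langle r^{2j}P_{2j}(x)\rangle$ are positive.
\end{theorem}
\begin{proof}
Take the closed convex cone generated by $f(r)z^{2k}$, with $f\ge0$ bounded and of compact support.
Bounded positive radial factors preserve it.
So does
\begin{equation*}
e^{-t\mu\omega^2\rho^2/2}=e^{-t\mu\omega^2r^2/2}\sum_k\frac{(t\mu\omega^2z^2/2)^k}{k!}.
\end{equation*}
For the kinetic term we use
\begin{equation}
e^{t\nabla^2}\big[fz^{2k}\big]=\frac{e^{-r^2/4t}}{(4\pi t)^{3/2}}\,(2t\partial_z)^{2k}F(r^2),
\end{equation}
where $F(r^2)=\int d^3r'\,e^{\bm r\cdot\bm r'/2t-r'^2/4t}f(r')$.
The function $F$ has nonnegative Taylor coefficients in $r^2$.
Also, $\partial_z^{2k}r^{2j}$ is a polynomial in $r^2$ and $z^2$ with nonnegative coefficients.
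The cone is thus preserved, and it contains $\psi$.

Series of the form (\ref{series}) are increasing in $x$ on $[0,1)$.
An $L^2$-convergent sequence of them is therefore locally bounded in the complex disk $|x|<1$, and by Vitali's theorem its limit has the same form.
This gives Eq.~(\ref{series}) for almost every $r$, and for every $r>0$ by continuity.

The Legendre coefficients of $x^{2k}$ are positive for even $\ell\le2k$ and zero otherwise.
Hence the partial waves $\psi^{\ell}(r)$ are nonnegative, and $\psi^{0}>0$.
They obey
\begin{multline*}
\Big[-\frac{\partial_r^2+\frac2r\partial_r}{2\mu}+\frac{\ell(\ell+1)}{2\mu r^2}+\frac{\mu\omega^2r^2}{2}+V_S-M\Big]\psi^{\ell}\\
\ge\frac{\mu\omega^2r^2}{2}\,(x^2\psi)^{\ell},
\end{multline*}
since the mixing term, if present, adds a nonnegative source.
If $\psi^{\ell-2}>0$, the right side is positive.
At a zero of $\psi^{\ell}$, which would be a minimum, the left side would be nonpositive.
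By induction, all even partial waves are strictly positive.
Infinitely many $c_k(r)$ are then nonzero, and the same is true of the series for $|\Psi|^2$.
The last two claims follow.
\end{proof}

The expansion (\ref{series}), and with it the non-strict form of these conclusions, survives two refinements of the model.
The first is anisotropic confinement, $\sqrt{\sigma_T^2\rho^2+\sigma_L^2z^2}$ with $0<\sigma_L\le\sigma_T$ \cite{Bonati,AS26}.
This equals $\sigma_Tr\sqrt{1-\epsilon x^2}$ with $0\le\epsilon<1$.
Since $1-\sqrt{1-y}$ has nonnegative Taylor coefficients, the corresponding factor $e^{-tV}$ preserves the cone.

The second is the use of relativistic Landau energies.
The kinetic and Zeeman terms then become $\sum_\pm\sqrt{m^2+m(h\pm\omega)}$ in $H_T$ and $2\sqrt{m^2+m(h-\omega\tau_x)}$ in $H_L$.
These preserve the cone because $e^{-t\sqrt X}$ is a positive superposition of the $e^{-uX}$, $u>0$.
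Here we need $A<4/\pi$, so that Kato's inequality $1/r\le\pi|p|/2$ allows the Coulomb regulator to be removed by monotone convergence of forms.

Next we consider the lowest longitudinal state, for which diamagnetism and spin mixing compete.
Let $M_P$ and $M_V$ be the vacuum singlet and triplet $1S$ masses.
Let $\mathcal O$ be the overlap of their spatial wave functions, and put $w=W(0)/2$.

\begin{theorem}
Under (B) and (C), for every $B>0$,
\begin{equation}
\frac{dM_1^L}{d\omega}\le\frac{\omega}{\sqrt{\Omega^2+\omega^2}}-\frac{\omega}{\sqrt{w^2+\omega^2}}. \label{slope}
\end{equation}
In particular, the mass decreases strictly at all fields if $w<\Omega$.
Furthermore, with $d=(M_V-M_P)/2$,
\begin{equation}
M_1^L-M_P\le d-\sqrt{d^2+\mathcal O^2\omega^2}+D(\Omega). \label{eta}
\end{equation}
\end{theorem}
\begin{proof}
We first show that $\chi(0)\le1/\Omega$ for every $\zeta$.
Let $u(r)/r$ be the vacuum triplet ground state.
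Take the cone in which both components have the form $uf/r$, with $f(r)\ge0$ nonincreasing.
At $\lambda=0$ the Hamiltonian is the sum of $H_1=-\nabla^2/2\mu+V_1$, the term $-W$ in the singlet channel, and $-\zeta\tau_x$.
The last two preserve the cone.

For the first, write $(H_1-M_V+\kappa)^{-1}(uf/r)=ug/r$ with $\kappa>0$.
Then $g\ge0$, and $J=u^2g'$ satisfies
\begin{equation}
J'=2\mu u^2(\kappa g-f),\qquad J(0)=J(\infty)=0.
\end{equation}
Here $J(0)=0$ by regularity, and $J(\infty)=0$ follows by projecting the resolvent equation on $u$.
Suppose that $J>0$ on some maximal interval.
There $\kappa g-f$ increases, so $J'$ can change sign only from negative to positive.
This is impossible for a positive function that vanishes at both ends.
Thus $g$ is nonincreasing, and the resolvent preserves the cone.
So does the semigroup, which is a limit of powers of the resolvent.

The radial density of the mixed state is therefore $u^2$ times a nonincreasing function.
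Its $\langle r^2\rangle$ is at most that of $u^2$, as claimed, and Lemma 3 applies.

We next bound the spin polarization.
Write $(\psi_0,\psi_1)=|\Psi|(\cos\frac\beta2,\sin\frac\beta2)$, and take the cone in which $\beta_0\le\beta\le\pi/2$ at every point, with $\cot\beta_0=w/\omega$.
The term $h+(V_0+V_1)/2$ acts on both components with the same positive kernel, so it preserves this cone.
The remaining term $-\frac12W\tau_z-\omega\tau_x$ generates the flow
\begin{equation}
\dot\beta=2\omega\cos\beta-W\sin\beta .
\end{equation}
Because $0\le W\le2w$, the flow cannot leave $[\beta_0,\pi/2]$.
Hence $\langle\tau_x\rangle=\langle\sin\beta\rangle\ge\omega/\sqrt{w^2+\omega^2}$.

The Hellmann--Feynman relation $dM_1^L/d\omega=\omega\chi-\langle\tau_x\rangle$ and Eq.~(\ref{chi}) now give Eq.~(\ref{slope}).
Equation (\ref{eta}) follows from Eq.~(\ref{Ebound}) if $E(0,\omega)$ is bounded variationally in the span of the two vacuum $1S$ states.
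\end{proof}

For the potential (\ref{Cornell}), the condition $w<\Omega$ can be verified by hand.
We bound the $1P$ level from below by dropping the positive hyperfine term and using $\sigma r\ge2\sqrt{\sigma c}-c/r$, which leaves a Coulomb problem.
We bound the $1S$ level from above with the trial function $e^{-ar}$.
For any $a,c>0$ this gives
\begin{equation}
\Delta\ge2\sqrt{\sigma c}-\frac{\mu(A+c)^2}{8}-\frac{a^2}{2\mu}+Aa-\frac{3\sigma}{2a}-\frac\alpha4 .
\end{equation}
For charm, $c=1$ and $a=0.9$ GeV give $\Omega\ge\Delta>0.27$ GeV, while $w=0.239$ GeV.
For bottom, $c=0.6$ and $a=1.5$ GeV give $\Delta>0.37$ GeV, while $w=0.066$ GeV.
Thus the $\eta_c$ and $\eta_b$ masses in this model decrease for all $B$.
As an indication of accuracy, setting $\mathcal O=1$ and replacing $\Omega$ by $428$ MeV in Eq.~(\ref{eta}) gives $-9.6$ MeV at $eB=0.1\,\mathrm{GeV}^2$.
The value computed in Ref.~\cite{SY} is $-9.9$ MeV.

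Finally we treat the excited states.
In the transverse sector put $E_n=M_n^T-\omega$, $\bar V=V_1$ and $\xi=1$.
In the longitudinal sector put $E_n=M_n^L$, $\bar V=(V_0+V_1)/2$ and $\xi=(1,1)/\sqrt2$.
Let $\bar M_n$ and $u_n(r)=rR_n(r)$ be the vacuum $nS$ levels and normalized radial functions of $\bar V$.
The lowest Landau orbital is $\phi(\rho)=\sqrt{\mu\omega/\pi}\,e^{-\mu\omega\rho^2/2}$.

\begin{theorem}
Let $A>0$. As $B\to\infty$, $E_1\to-\infty$, and for each fixed $n\ge1$
\begin{equation}
E_{n+1}=\bar M_n+\frac{2R_n(0)^2}{m^2A\ln\omega}\,[1+o(1)]. \label{drift}
\end{equation}
Up to a phase, the eigenfunction $\Psi_{n+1}$ approaches $\phi(\rho)\,u_n(|z|)\,\xi/\sqrt2$ in norm.
\end{theorem}
\begin{proof}
We use fixed units, since the scale in the logarithm does not affect Eq.~(\ref{drift}).
Write $\bar V=-A/r+U$, and let $H'$ be the operator with eigenvalues $E_n$.

\emph{Step 1: reduction to one dimension.}
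Let $h_\perp$ be the transverse part of $h$.
Put $K=h_\perp-\omega$ or $K=h_\perp-\omega\tau_x$, according to the sector.
Decompose $\Psi=\phi\xi f(z)+\Psi_\perp$, where $\Psi_\perp$ is orthogonal to $\phi\xi$ at each $z$.
Then $K\phi\xi=0$, and $K\ge(h_\perp+\omega)/2$ on the complement.
Since $-\nabla^2/4\mu-A/r$ is bounded below,
\begin{equation*}
\langle\Psi_\perp|H'|\Psi_\perp\rangle\ge(\omega/2-C)\|\Psi_\perp\|^2 .
\end{equation*}
By (A), $|U(r)-U(|z|)|\le C(\rho+\rho^2)$.
The hyperfine term $-W\tau_z/2$ is bounded and has zero average in $\xi$.
The energy of $\phi\xi f$ is therefore $\langle f|k|f\rangle+O(\omega^{-1/2})\|f\|^2$, where
\begin{equation}
k=-\frac{\partial_z^2}{2\mu}-Av(z)+U(|z|),\qquad v=\int d^2\rho\,\frac{\phi^2}{r}.
\end{equation}
Using $\int dz/r^2=\pi/\rho$, we find $\|\phi f/r\|^2\le C\omega^{1/2}\sup|f|^2$.
The cross term between $\phi\xi f$ and $\Psi_\perp$ is thus at most
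\begin{equation*}
\frac\omega4\|\Psi_\perp\|^2+C\omega^{-1/2}\left(\|f\|^2+\|f'\|^2\right)
\end{equation*}
in absolute value.
Let $e_n(\mu)$ be the even levels of $k$, regarded as functions of the mass in its kinetic term.
For large $\omega$, the min-max principle gives
\begin{equation}
e_n(\mu')-C\omega^{-1/2}\le E_n\le e_n(\mu)+C\omega^{-1/2},
\end{equation}
with $\mu'=\mu+O(\omega^{-1/2})$.
The estimates below are locally uniform in $\mu$, and $\bar M_n$ is smooth in $\mu$.
It thus suffices to prove the claims about levels for $e_n$.
We work on $z>0$ with $f'(0)=0$, and use
\begin{equation}
\begin{gathered}
0\le\frac1z-v\le\min\Big(\frac1z,\frac{1}{2\mu\omega z^3}\Big),\\
\int_0^1v\,dz=\frac12\ln\omega+O(1).
\end{gathered}\label{v}
\end{equation}

\emph{Step 2: the limits.}
Functions with $f(0)=0$ form a subspace of codimension one.
On it, $k$ is bounded below by the vacuum radial Hamiltonian, so $e_{n+1}\ge\bar M_n$.
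Conversely, approximate $u_1,\dots,u_n$ in energy by smooth functions compactly supported in $(0,\infty)$.
Add one function that is nonzero at the origin and has support disjoint from theirs.
By Eq.~(\ref{v}), its energy tends to $-\infty$.
The min-max principle gives $e_1\to-\infty$ and $e_{n+1}\to\bar M_n$.

\emph{Step 3: the rate.}
Let $f$ be the normalized eigenfunction for $e=e_{n+1}$.
Let $\eta$ be smooth, equal to $1$ near $0$, and zero for $z\ge1$.
Put $L=\int\eta v=\frac12\ln\omega+O(1)$.
Testing the eigenvalue equation with $\eta$ gives
\begin{equation}
ALf(0)=\int\Big[\frac{\eta'f'}{2\mu}+(U-e)\eta f-A\eta v\,\big(f-f(0)\big)\Big]. \label{test}
\end{equation}
Since $|f(z)-f(0)|\le\sqrt z\,\|f'\|$, this implies $|f(0)|\le C(1+\|f'\|)/L$.
For any $0<\epsilon<1$, splitting the Coulomb integral at $z=\epsilon$ gives
\begin{equation*}
\int vf^2\le2\epsilon\|f'\|^2+C_\epsilon\big[1+Lf(0)^2\big].
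\end{equation*}
We insert both estimates in $\langle f|k|f\rangle=e$, taking $\epsilon$ small and then $\omega$ large.
It follows that $\|f'\|$ and $\int Uf^2$ stay bounded, and that $f(0)\to0$.

The functions $f$ are therefore precompact in $L^2$.
Every limit vanishes at the origin and solves the vacuum radial equation at energy $\bar M_n$.
With a suitable sign, $f\to u_n$ in $L^2$, locally uniformly, and weakly in $H^1$.
By dominated convergence, the right side of Eq.~(\ref{test}) tends to
\begin{equation*}
\int\Big[\frac{\eta'u_n'}{2\mu}+(\bar V-\bar M_n)\eta u_n\Big]=-\frac{R_n(0)}{2\mu}.
\end{equation*}
Hence $f(0)=-[1+o(1)]R_n(0)/(\mu A\ln\omega)$.
Green's identity for $f$ and $u_n$ reads
\begin{equation*}
(e-\bar M_n)\!\int\! u_nf=-\frac{R_n(0)f(0)}{2\mu}+A\!\int\!\Big(\frac1z-v\Big)u_nf .
\end{equation*}
The last term is $O(\omega^{-1/2})$ by Eq.~(\ref{v}), since $f$ is bounded and $|u_n|\le Cz$.
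Substituting $f(0)$ and $\mu=m/2$ proves Eq.~(\ref{drift}).

\emph{Step 4: the eigenfunctions.}
Let $\Phi_j=\phi\xi g_j(|z|)/\sqrt2$.
Here $g_j$ is normalized, smooth, compactly supported in $(0,\infty)$, and within $\epsilon$ of $u_j$ in norm and energy.
Then $\|H'\Phi_j\|\le C_\epsilon$, so $|\langle\Psi_1|\Phi_j\rangle|\le C_\epsilon/|E_1|$.
The ground state thus contributes to neither the norm nor the energy of $\Phi_j$ in the limit.
The remaining levels tend to the distinct values $\bar M_1<\bar M_2<\cdots$.
Since $\Phi_1$ has limiting energy at most $\bar M_1+\epsilon$, it lies within $O(\sqrt\epsilon)$ of $\Psi_2$, up to a phase.
Next, $\Phi_2$ is nearly orthogonal to $\Psi_2$, so the same argument places it near $\Psi_3$, and so on.
Letting $\epsilon\to0$ completes the proof.
\end{proof}

Theorem 4 identifies the end point of the level crossings found in Ref.~\cite{SY}.
The $(n+1)$th state becomes a rod whose profile on each side of $z=0$ is the vacuum $nS$ radial function.
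Once the Landau energy $\omega$ is subtracted, the transverse $\psi(2S)$ tends exactly to the vacuum $J/\psi$ mass.
The longitudinal $J/\psi$ tends to $\bar M_1<M_V$, so its shift eventually becomes negative.
The speed of approach is set by $R_n(0)^2$, the quantity that also controls leptonic widths.

The theorem also revises the description of the strong-field spectrum in Ref.~\cite{AS26}.
There the excited levels of the isotropic model are said to form a constant plateau, and the ground state is expected to saturate as well.
At fixed $A$ the ground state never saturates, as the first-order logarithm noted in Ref.~\cite{Kojo} suggests.
The excited levels also keep moving.
The tabulated splitting $M_3^L-M_2^L$ is $0.464$ GeV at $eB=3\,\mathrm{GeV}^2$ and $0.483$ GeV at $10\,\mathrm{GeV}^2$ \cite{AS26}.
Its limit is $\bar M_2-\bar M_1$, which is about $0.65$ GeV to first order in $W$, using the vacuum masses of Ref.~\cite{AS25}.

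\section{Conclusion and outlook}
We have derived the main features of the magnetized $S$-wave spectrum from general properties of the potential.
The transverse ground-state shift obeys an optimal bound at all fields, and in the heavy-ion range it is nearly fixed by the vacuum radius.
The cigar shape holds for every potential satisfying (A), and the pseudoscalar mass falls monotonically under an explicit condition.
The excited levels drift logarithmically toward the vacuum spectrum.

These are theorems about the potential model at zero pseudomomentum, without spin-orbit or tensor forces.
Only the shape theorem has been extended to relativistic kinematics and anisotropic confinement.
The limit in Theorem 4 is reached far beyond the fields at which a fixed nonrelativistic potential describes QCD, and the positions of the avoided crossings still require numerical work.
It would be useful to find a relativistic form of Eq.~(\ref{main}) and comparable finite-field bounds for excited states.
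A lattice result that violated Eq.~(\ref{main}) would exclude all field-independent potentials of this class with the given $m$ and $\Delta$ at once.

\begin{thebibliography}{99}
\bibitem{Skokov} V.~Skokov, A.~Yu.~Illarionov, and V.~Toneev, Int. J. Mod. Phys. A \textbf{24}, 5925 (2009).
\bibitem{DElia} M.~D'Elia, L.~Maio, F.~Sanfilippo, and A.~Stanzione, Phys. Rev. D \textbf{104}, 114512 (2021).
\bibitem{Alford} J.~Alford and M.~Strickland, Phys. Rev. D \textbf{88}, 105017 (2013).
\bibitem{Bonati} C.~Bonati, M.~D'Elia, and A.~Rucci, Phys. Rev. D \textbf{92}, 054014 (2015).
\bibitem{SY} K.~Suzuki and T.~Yoshida, Phys. Rev. D \textbf{93}, 051502 (2016), arXiv:1601.02178.
\bibitem{YS} T.~Yoshida and K.~Suzuki, Phys. Rev. D \textbf{94}, 074043 (2016).
\bibitem{Review} S.~Iwasaki, M.~Oka, and K.~Suzuki, Eur. Phys. J. A \textbf{57}, 222 (2021).
\bibitem{Wen} L.~Wen, M.~Li, Y.~Zhou, Y.~Li, and J.~P.~Vary, Phys. Rev. D \textbf{112}, 014019 (2025).
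\bibitem{AS25} A.~J.~Arifi and K.~Suzuki, Phys. Rev. D \textbf{112}, 094013 (2025), arXiv:2507.18894.
\bibitem{AS26} A.~J.~Arifi and K.~Suzuki, arXiv:2603.12589.
\bibitem{Kojo} T.~Kojo and S.~Itatani, arXiv:2604.15897; T.~Kojo, Eur. Phys. J. A \textbf{57}, 317 (2021).
\bibitem{AHS} J.~E.~Avron, I.~W.~Herbst, and B.~Simon, Commun. Math. Phys. \textbf{79}, 529 (1981).
\bibitem{Starace} A.~F.~Starace and G.~L.~Webster, Phys. Rev. A \textbf{19}, 1629 (1979).
\bibitem{Loudon} R.~Loudon, Am. J. Phys. \textbf{27}, 649 (1959).
\bibitem{Hasegawa} H.~Hasegawa and R.~E.~Howard, J. Phys. Chem. Solids \textbf{21}, 179 (1961).
\bibitem{Khriplovich} I.~B.~Khriplovich and G.~Yu.~Ruban, arXiv:quant-ph/0309014.
\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
\bibitem{CMS} A.~K.~Common, A.~Martin, and J.~Stubbe, Commun. Math. Phys. \textbf{134}, 509 (1990).
\bibitem{GM} H.~Grosse and A.~Martin, \emph{Particle Physics and the Schr\"odinger Equation} (Cambridge University Press, 1997).
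\bibitem{Bachas} C.~Bachas, Phys. Rev. D \textbf{33}, 2723 (1986).
\bibitem{BM} R.~A.~Bertlmann and A.~Martin, Nucl. Phys. B \textbf{168}, 111 (1980).
\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics}, Vol.~IV (Academic Press, 1978).
\bibitem{BMP} R.~E.~Barlow, A.~W.~Marshall, and F.~Proschan, Ann. Math. Stat. \textbf{34}, 375 (1963).
\bibitem{EMP} J.~D.~Esary, A.~W.~Marshall, and F.~Proschan, Ann. Probab. \textbf{1}, 627 (1973).
\bibitem{PDG} S.~Navas \emph{et al.} (Particle Data Group), Phys. Rev. D \textbf{110}, 030001 (2024).
\end{thebibliography}
\end{document}
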